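\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1.3in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A short proof that Radon implies fractional Helly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmsen and Lee proved that every convexity space with bounded Radon number
satisfies a fractional Helly theorem. We give a short, self-contained proof
which needs no Tverberg partitions, no colorful Helly theorem, and no extremal
hypergraph theory. It comes down to the fact that a bounded convex sequence is
non-increasing. The proof also shows that the fractional Helly number is at
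most exponential in the Radon number, which is best possible apart from the
base.
\end{abstract}

\maketitle

\section{Introduction}

By Radon's lemma \cite{radon}, any $d+2$ points in $\mathbb{R}^d$ can be
divided into two groups with intersecting convex hulls. From this one quickly
obtains Helly's theorem \cite{helly}: finitely many convex sets in
$\mathbb{R}^d$ share a point as soon as any $d+1$ or fewer of them do. The
{\em fractional Helly theorem} of Katchalski and Liu \cite{katch-liu} is a
density version of the latter. It says that if a positive fraction of the
$(d+1)$-tuples of a family of convex sets are intersecting, then some point
lies in a positive fraction of the sets.

Levi \cite{levi} noticed that the passage from Radon's lemma to Helly's theorem
uses no geometry. Kalai asked whether the fractional Helly theorem also follows
from Radon's lemma alone, and Holmsen and Lee \cite{holmsen-lee} showed that it
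does. The purpose of this paper is to give a simpler proof of their theorem,
whose setting is as follows.

\medskip

A {\em convexity space} $(X,\mathcal{C})$ consists of a non-empty set $X$ and a
collection $\mathcal{C}$ of subsets of $X$, called {\em convex sets}, which
contains $\emptyset$ and $X$ and is closed under finite intersections. (In
\cite{holmsen-lee} the collection $\mathcal{C}$ is finite, but we have no need
for this.) For $Y\subset X$, the {\em convex hull} $\conv(Y)$ is the set of
points that lie in every convex set containing $Y$. The space has {\em Radon
number} at most $r$ if every set of $r$ or more points can be divided into two
parts whose convex hulls meet.

\subsection*{Results}
We prove the main theorem of \cite{holmsen-lee} in the following explicit form.

\begin{theorem}\label{main}
Given an integer $r\geq 3$ and $\alpha\in(0,1)$, put
\[ m=(r+1)6^r+1 \qquad\text{and}\qquad \beta=4^{-m^2}\alpha. \]
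Consider a family $F$ of $n\geq m$ convex sets in a convexity space with Radon
number at most $r$. If $F$ has at least $\alpha\binom{n}{m}$ intersecting
$m$-tuples, then some point lies in at least $\beta n$ members of $F$.
\end{theorem}

The only earlier proof we know of is the original one (see also the survey
\cite{holmsen-survey}). It combines Levi's lemma with Jamison's bound on
Tverberg numbers \cite{jamison} to get a colorful Helly theorem. It then applies
a theorem of Holmsen \cite{holmsen-cliques} on large cliques in hypergraphs,
which rests in turn on a supersaturation lemma and an iterated averaging
argument. Of these results we keep only Levi's lemma. The rest of our proof is
one short lemma on pairs of convex sets and one induction.

\medskip

{\em Remark.} The shorter route also gives better bounds. In
\cite{holmsen-lee} the integer $m$ is roughly $r^{r^{\lceil\log_2 r\rceil}}$.
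Holmsen and Pat\'akov\'a \cite{holmsen-patakova} lowered this to $2^r$ for
{\em separable} convexity spaces, by an argument that invokes the Holmsen--Lee
theorem. To our knowledge, Theorem \ref{main} is the first singly exponential
bound valid in all convexity spaces. Exponential growth cannot be avoided, since
axis-parallel boxes in $\mathbb{R}^d$ have Radon number $\Theta(\log d)$ and
require $m\geq d+1$ (see \cite{holmsen-patakova}).

\medskip

The idea of the proof is as follows. Let $p_k$ be the probability that $k$
random members of $F$ intersect, and suppose no point lies in more than
$\lambda n$ members. Then the sequence $p_k/\lambda^k$ is bounded, if only by
$2^n$. Expanding a square shows that it is also convex, up to an error term. A
bounded convex sequence is non-increasing, so this yields a bound in which $n$
no longer appears. The error term is controlled by the same problem for random
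sets whose intersection must meet both members of a disjoint pair of convex
sets. We therefore repeat the argument, and the Radon number limits the number
of repetitions.

Several ingredients have precedents. Comparing three consecutive clique counts
by a second moment goes back to Moon and Moser \cite{moon-moser}. Passing to the
common neighborhood of a missing edge is the basic step in
\cite{ghs, holmsen-cliques}. Our form of that step was suggested by the
recursive count of maximal independent sets in graphs without large induced
matchings \cite{alekseev, balas-yu}. Finally, the last paragraph of the proof of
Lemma \ref{splitting} is the two-part case of the indexing by partitions used in
\cite[Section 2]{holmsen-lee}.

\subsection*{Outline of paper}
Section \ref{sec:splitting} contains the two facts we need about the Radon
number, and section \ref{sec:fractional} deduces Theorem \ref{main} from them.
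These two sections rely on no outside results. In section
\ref{sec:transversals} we record the consequences for transversal numbers.

\subsection*{Notation}
We write $[k]=\{1,\dots,k\}$, with $[0]=\emptyset$. Families are finite and may
have repeated members, and an $m$-tuple of a family is a subfamily with $m$
members. A family is {\em intersecting} if its members have a common point. The
intersection of no sets is $X$. From now on we fix a convexity space
$(X,\mathcal{C})$ with Radon number at most $r$, and we put
\[ L=6^r. \]

\section{Splitting sequences}\label{sec:splitting}

We use the Radon number in the following form. For any $x_1,\dots,x_r\in X$
there is a set $I\subset[r]$ such that
\begin{equation}\label{radon}
\conv\{x_t : t\in I\}\,\cap\,\conv\{x_t : t\in [r]\setminus I\}\neq\emptyset.
\end{equation}
For distinct points this is the definition, and if $x_s=x_t$ for some $s\neq t$
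we may take $I=\{s\}$. The first consequence is classical, and we include its
usual proof.

\begin{lemma}[Levi \cite{levi}]\label{levi}
If a family of convex sets has empty intersection, then so does a subfamily with
at most $r-1$ members.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_h$ be a minimal subfamily with empty intersection, and suppose
$h\geq r$. For each $t\in[r]$ choose $x_t\in\bigcap_{i\neq t}C_i$, and take $I$
as in \eqref{radon}. Each $C_i$ contains all the $x_t$ with $t\neq i$, so it
contains one of the two hulls in \eqref{radon}. A point common to both hulls
therefore lies in every $C_i$, a contradiction.
\end{proof}

Let $\mathcal{P}=\big((A_1,B_1),\dots,(A_\ell,B_\ell)\big)$ be a sequence of
pairs of convex sets. The {\em cells} of $\mathcal{P}$ are the convex sets
\[ C_1\cap\dots\cap C_\ell, \qquad\text{where } C_i\in\{A_i,B_i\}
   \text{ for all } i\in[\ell]. \]
In particular, the empty sequence has the single cell $X$. We call $\mathcal{P}$
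a {\em splitting sequence} if, for every $j\in[\ell]$, the set $A_j\cap B_j$ is
disjoint from at least one cell of the first $j-1$ pairs. For example, the $d$
pairs of opposite facets of a cube in $\mathbb{R}^d$ form a splitting sequence
whose cells are the vertices.

\begin{lemma}\label{splitting}
Every splitting sequence of length $L$ has an empty cell.
\end{lemma}

\begin{proof}
Suppose that all cells are non-empty. Independently for each $i\in[L]$, select
$A_i$, select $B_i$, or leave the $i$th pair {\em free}, each with probability
$1/3$. Let $C$ be the intersection of the selected sets.

By Lemma \ref{levi}, each set $A_j\cap B_j$ is disjoint from an intersection of
at most $r-1$ sets taken from distinct earlier pairs. With probability at least
$3^{-r}$ these sets are all selected and the $j$th pair is free. Hence some
outcome has at least $3^{-r}L=2^r$ free pairs with $A_j\cap B_j\cap C=\emptyset$.
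Fix such an outcome, and rename $2^r$ of these pairs as $(A_I,B_I)$, one for
each $I\subset[r]$.

For every $t\in[r]$ choose a point
\[ x_t\in C\cap\bigcap_{I:\,t\in I}A_I\cap\bigcap_{I:\,t\notin I}B_I, \]
which is possible because this set contains a cell. For every $I\subset[r]$, the
points $x_t$ with $t\in I$ lie in $A_I\cap C$ and the others lie in $B_I\cap C$.
These two convex sets are disjoint, so no $I$ satisfies \eqref{radon}, a
contradiction.
\end{proof}

\section{The fractional Helly theorem}\label{sec:fractional}

Let $F$ be a family of $n\geq 1$ convex sets, and let $U,V,S_1,S_2,\dots$ be
members of $F$ drawn independently and uniformly at random. For a splitting
sequence $\mathcal{P}$ and an integer $k\geq 0$, define
\[ p_k(\mathcal{P})=\Pr\big[\,S_1\cap\dots\cap S_k
   \text{ meets every cell of }\mathcal{P}\,\big]. \]
Our interest is in the empty sequence, and we reach it by working backwards from
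the sequences of length $L$.

\begin{lemma}\label{decay}
Suppose no point lies in more than $\delta n$ members of $F$, where
$0<\delta\leq1$. For $0\leq j\leq L$, put $M_j=2\delta^{-(r+1)j}$ and
$\lambda_j=4^j\delta$. Then every splitting sequence $\mathcal{P}$ of length
$L-j$ satisfies
\[ p_k(\mathcal{P})\leq M_j\lambda_j^k \qquad\text{for all } k\geq 0. \]
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ we have $p_k(\mathcal{P})=0$ by Lemma
\ref{splitting}. Let $j\geq1$, and write $p_k=p_k(\mathcal{P})$, $M=M_j$ and
$\lambda=\lambda_j$. Call a list of sets {\em good} if its intersection meets
every cell of $\mathcal{P}$. Note that sublists of a good list are good.

Let $\sigma=(S_1,\dots,S_k)$, and let $e_k$ be the probability of the event
\begin{equation}\label{event}
(\sigma,U)\text{ and }(\sigma,V)\text{ are good, but }(\sigma,U,V)\text{ is not.}
\end{equation}
Let $d(\sigma)$ be the fraction of members $S\in F$ for which $(\sigma,S)$ is
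good, so that $d(\sigma)=0$ unless $\sigma$ is good. Then
$\mathbb{E}[d(\sigma)]=p_{k+1}$ and $\mathbb{E}[d(\sigma)^2]=p_{k+2}+e_k$, and
therefore
\begin{equation}\label{square}
p_{k+2}-2\lambda p_{k+1}+\lambda^2p_k+e_k
=\mathbb{E}\Big[\big(d(\sigma)-\lambda\cdot\mathbf{1}_{\sigma\text{ is good}}\big)^2\Big]
\geq 0.
\end{equation}

Next we bound $e_k$. If \eqref{event} occurs, then
$U\cap V\cap S_1\cap\dots\cap S_k$ misses some cell of $\mathcal{P}$. By Lemma
\ref{levi} there is a set $T\subset[k]$, with $|T|\leq r-1$, such that
$U\cap V\cap\bigcap_{i\in T}S_i$ misses the same cell. Let $\mathcal{P}_T$ be
$\mathcal{P}$ followed by the pair $\big(U\cap\bigcap_{i\in T}S_i,\;V\big)$. Then
\begin{enumerate}
\item[(a)] $\mathcal{P}_T$ is a splitting sequence of length $L-(j-1)$, and
\item[(b)] $\bigcap_{i\in[k]\setminus T}S_i$ meets every cell of $\mathcal{P}_T$,
\end{enumerate}
where (b) holds because $(\sigma,U)$ and $(\sigma,V)$ are good. Now fix any
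$T\subset[k]$ with $|T|\leq r-1$, and condition on $U$, $V$ and
$(S_i)_{i\in T}$. This determines $\mathcal{P}_T$, while the other $k-|T|$ sets
remain independent and uniform. By the induction hypothesis, (a) and (b) hold
together with probability at most
\[ M_{j-1}\lambda_{j-1}^{k-|T|}
   \leq M_{j-1}\delta^{-(r+1)}\lambda_{j-1}^{k+2}=M(\lambda/4)^{k+2}. \]
Here we used $\lambda_{j-1}\geq\delta$, $\delta\leq 1$ and $|T|+2\leq r+1$.
There are at most $2^k$ choices of $T$, so
\begin{equation}\label{error}
e_k\leq 2^{-k-4}M\lambda^{k+2}.
\end{equation}

Finally, consider the non-negative sequence
\[ y_k=\frac{p_k}{\lambda^k}+2^{-k-2}M \qquad (k\geq 0). \]
It is convex, since \eqref{square} and \eqref{error} give
\[ y_{k+2}-2y_{k+1}+y_k\geq-\frac{e_k}{\lambda^{k+2}}+2^{-k-4}M\geq0. \]
It is also bounded. Indeed, the terms of a good list all belong to one
intersecting subfamily of $F$. There are at most $2^n$ such subfamilies, each
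with at most $\delta n$ members, so $p_k\leq2^n\delta^k\leq2^n\lambda^k$. A
convex sequence that increases once tends to infinity. Hence $(y_k)$ is
non-increasing, and as $M\geq2$ we get
\[ \frac{p_k}{\lambda^k}\leq y_k\leq y_0\leq 1+\frac{M}{4}\leq M. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta n$ be the largest number of members of $F$ with a common point.
Since some $m$-tuple is intersecting, we have $0<\delta\leq 1$. Draw
$S_1,\dots,S_m$, discard repeated draws, and add random new members of $F$ until
there are $m$. By symmetry the resulting $m$-tuple is uniformly distributed, so
$S_1\cap\dots\cap S_m\neq\emptyset$ with probability at least $\alpha$. Now apply
Lemma \ref{decay} to the empty sequence, with $j=L$ and $k=m=(r+1)L+1$. This
gives
\[ \alpha\leq 2\delta^{-(r+1)L}\,(4^L\delta)^m
   =2\cdot4^{Lm}\,\delta\leq4^{m^2}\delta, \]
that is, $\delta\geq\beta$.
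\end{proof}

\section{Transversal numbers}\label{sec:transversals}

The applications in \cite{holmsen-lee} follow just as they do there, now with
the smaller value of $m$. For a family $F$ of non-empty sets, let $\tau(F)$ be
the least number of points needed to meet all of its members. Let $\tau^*(F)$ be
the least total weight of a finitely supported non-negative weighting of the
points in which every member has weight at least one. We quote two results of
Alon, Kalai, Matou{\v s}ek, and Meshulam.

\begin{theorem*}[\cite{akmm}, Theorems 8 and 9]
Let $\mathcal{S}$ be a set system closed under finite intersections, let
$m\geq2$, and let $\beta:(0,1)\to(0,1)$. Assume that, for every
$\alpha\in(0,1)$, any family of $n\geq m$ sets from $\mathcal{S}$ with at least
$\alpha\binom{n}{m}$ intersecting $m$-tuples has an intersecting subfamily of
size at least $\beta(\alpha)n$. Then the following hold for every family $F$ of
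non-empty sets from $\mathcal{S}$.
\begin{enumerate}
\item[(i)] $\tau(F)\leq c_1\tau^*(F)^{c_2}$, with $c_1$ and $c_2$ depending only
on $m$ and $\beta$.
\item[(ii)] If $p\geq m$ and every $p$-tuple of $F$ contains an intersecting
$m$-tuple, then $\tau^*(F)$ is bounded in terms of $p$, $m$ and $\beta$.
\end{enumerate}
\end{theorem*}

Theorem \ref{main} verifies the assumption for $\mathcal{S}=\mathcal{C}$. Part
(i) then recovers the weak $\varepsilon$-net theorem
\cite[Theorem 1.2]{holmsen-lee}. The two parts together give the abstract
version of the $(p,q)$ theorem of Alon and Kleitman \cite{alon-kleitman} in the
following range.

\begin{corollary}
Let $r\geq 3$ and $p\geq q>(r+1)6^r$, and let $F$ be a family of non-empty convex
sets in a convexity space with Radon number at most $r$. If every $p$-tuple of
$F$ contains an intersecting $q$-tuple, then $\tau(F)$ is bounded by a function
of $p$ and $r$.
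\end{corollary}

{\em Remark.} We have not tried to optimize the base $6$. It would be
interesting to know whether the bound $2^r$ of \cite{holmsen-patakova} holds
without separability.

\end{document}
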